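# Global dimension of Calabi–Yau algebras and of wild deformed preprojective algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crawley-Boevey and Holland determined the global dimension of the deformed preprojective algebras of extended Dynkin quivers. We determine it for every connected non-Dynkin quiver: the algebra is hereditary exactly when the weight is orthogonal to no root. This follows from a general theorem with no noetherian or graded hypothesis. A finitely generated twisted Calabi–Yau algebra of dimension $d$ has global dimension $d$ if and only if it has a nonzero finite-dimensional module. We also characterize the modules of injective dimension $d$ and the countably generated modules of projective dimension $d$.

## 1. Introduction

Deformed preprojective algebras $\Pi^\lambda(Q)$ were introduced in [CBH98] to study noncommutative deformations of Kleinian singularities. Their finite-dimensional modules are parametrized by Nakajima quiver varieties [CB01]. For generic $\lambda$ there are no such modules. The first example is the complex Weyl algebra, which Rinehart [Rin62] showed to be hereditary, although it deforms a polynomial ring of global dimension two.

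The work of Crawley-Boevey and Holland extends this to all extended Dynkin quivers.

**Theorem 1.1** ([CBH98]). *Let $Q$ be extended Dynkin with vertex set $I$, and let $\lambda\in\mathbb C^I$. Then $\Pi^\lambda(Q)$ has global dimension $2$ if $\lambda\cdot\alpha=0$ for some positive root $\alpha$, and global dimension $1$ otherwise.*

For wild quivers, Crawley-Boevey and Kimura [CBK22] proved that $\Pi^\lambda(Q)$ is 2-Calabi–Yau, so its global dimension is at most two. To our knowledge, the exact value for generic $\lambda$ has not been determined. These algebras are in general not noetherian, so the arguments behind Theorem 1.1 do not apply.

The same issue arises for any Calabi–Yau algebra of dimension $d$. Its global dimension is at most $d$, with equality if it has a nonzero finite-dimensional module; see for example [BT07]. We study the converse:

> *Must the global dimension of a Calabi–Yau algebra drop when the algebra has no finite-dimensional modules?*

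Our main result says that it must, for every finitely generated algebra.

**Theorem 1.2** (Theorem 4.1, Corollary 4.2). *Let $A$ be a finitely generated twisted Calabi–Yau algebra of dimension $d\ge1$ over a field.*

1. *An $A$-module has injective dimension $d$ if and only if it has a nonzero finite-dimensional quotient.*
2. *The left and right global dimensions of $A$ equal $d$ if $A$ has a nonzero finite-dimensional module. Otherwise both are at most $d-1$.*

For noetherian algebras, part (2) follows quickly from duality, because the global dimension equals the weak dimension (Remark 2.4). Criteria of this kind are classical for Ore extensions of noetherian rings [Goo74, RR76] and for quantum tori [MP88]. Without a chain condition, projective dimension can exceed flat dimension, and this already happens for modules over $k[x,y]$ (Example 4.4). The content of Theorem 1.2 is that this excess never reaches the top degree when there are no finite-dimensional modules.

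Here is an outline of the proof. By self-duality of the bimodule resolution, vanishing of $\operatorname{Ext}^d_A(M,N)$ amounts to solvability of the equations
$$\sum_i (x_i\varphi_i-\varphi_i x_i)=\psi$$
in linear maps from $M$ to a twist of $N$. Here the $x_i$ generate $A$. Such an equation can be solved on each finite-dimensional subspace of $M$, and the difficulty is to make the solutions compatible. We enlarge each subspace to one whose boundary has the least possible dimension. Minimality forces every obstruction to compatibility to come from a finite-dimensional $A$-module.

Minimizing a boundary is a classical device in the theory of ends of groups [Ber68], and linear versions occur in additive combinatorics [BSZ18]. The closest group-theoretic result is Strebel's theorem [Str77] on subgroups of infinite index in Poincaré duality groups. Over a field, we recover it from a criterion for projective dimension (Theorem 4.3, Example 5.6).

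As an application, Theorem 1.1 holds in wild type.

**Theorem 1.3** (Theorem 5.1). *Let $Q$ be any connected non-Dynkin quiver and let $\lambda\in\mathbb C^I$. Then $\Pi^\lambda(Q)$ has global dimension $2$ if $\lambda\cdot\alpha=0$ for some positive root $\alpha$, and global dimension $1$ otherwise.*

We also obtain hereditary multiplicative preprojective algebras and hereditary twisted group algebras of surfaces of every positive genus.

Section 2 recalls the duality theory that we need. Section 3 solves the commutator equation over an arbitrary finitely generated algebra. Section 4 deduces the results on homological dimensions, and Section 5 contains the applications.

## 2. Review of Calabi–Yau algebras

Throughout, $k$ is a field, $\otimes=\otimes_k$, and $V^*=\operatorname{Hom}_k(V,k)$. Modules are left modules unless stated otherwise. We write $A^e=A\otimes A^{op}$.

### 2.1. Duality

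**Definition 2.1** (see [Gin06, RR22]). An algebra $A$ is *twisted Calabi–Yau of dimension $d$* if the following hold.

- $A$ has a finite resolution by finitely generated projective bimodules.
- $\operatorname{Ext}^i_{A^e}(A,A^e)=0$ for $i\ne d$.
- $U=\operatorname{Ext}^d_{A^e}(A,A^e)$ is an invertible bimodule.

It is *Calabi–Yau* if $U\cong A$.

The definition is left-right symmetric. Van den Bergh's duality theorem [VdB98] gives, for every bimodule $Z$, isomorphisms between Hochschild cohomology and homology
$$H^i(A,Z)\cong H_{d-i}(A,U\otimes_AZ). \tag{2.1}$$

The bimodules $U^{\pm1}$ are finitely generated projective on each side. Hence $N\mapsto UN:=U\otimes_AN$ is an autoequivalence of the module category, and both it and its inverse preserve finite-dimensionality.

### 2.2. The top Ext and Tor groups

Suppose that $x_1,\dots,x_n$ generate $A$ as an algebra. For modules $M,N$ define
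$$D_{M,N}:\operatorname{Hom}_k(M,N)^n\to\operatorname{Hom}_k(M,N),\qquad (\varphi_i)\mapsto\sum_{i=1}^n(x_i\varphi_i-\varphi_ix_i).$$

**Proposition 2.2.** *If $A$ is twisted Calabi–Yau of dimension $d$, then $\operatorname{Ext}^i_A(M,N)=0$ for $i>d$, and*
$$\operatorname{Ext}^d_A(M,N)\cong\operatorname{coker}D_{M,UN}.$$

*Proof.* We have $\operatorname{Ext}^i_A(M,N)\cong H^i(A,\operatorname{Hom}_k(M,N))$, which vanishes for $i>d$ by (2.1). Since $U$ is a finitely generated projective right module,
$$U\otimes_A\operatorname{Hom}_k(M,N)\cong\operatorname{Hom}_k(M,UN)=:Z$$
as bimodules. By (2.1), $\operatorname{Ext}^d_A(M,N)\cong H_0(A,Z)=Z/[A,Z]$. Finally, the identity $[ab,z]=[a,bz]+[b,za]$ shows that $[A,Z]=\sum_i[x_i,Z]$. ∎

The corresponding statement for Tor is standard. We record it for comparison.

**Proposition 2.3.** *Over a twisted Calabi–Yau algebra of dimension $d$, a module $M$ has flat dimension $d$ if and only if it has a nonzero finite-dimensional submodule.*

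*Proof.* For a right module $L$, (2.1) gives
$$\operatorname{Tor}_d^A(L,M)\cong H_d(A,M\otimes L)\cong H^0\big(A,(U^{-1}M)\otimes L\big).$$
Write a nonzero invariant tensor with the least possible number of terms. Its left factors then span a finite-dimensional submodule of $U^{-1}M$. Conversely, a nonzero finite-dimensional submodule $W\subset U^{-1}M$ gives the invariant tensor $\mathrm{id}_W\in W\otimes W^*$. ∎

**Remark 2.4.** If $A$ has no nonzero finite-dimensional module, its weak dimension is therefore at most $d-1$. For noetherian $A$ this bounds the global dimension. For a general finitely generated algebra, Jensen's inequality [Jen66] only says that the global dimension exceeds the weak dimension by at most one. That returns the known bound $d$.

## 3. Commutator equations and minimal cuts

In this section $A$ is **any** algebra generated by finitely many elements $x_1,\dots,x_n$. In particular, $A$ has countable dimension.

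For a right module $L$ and a left module $M$, define linear operators on $L\otimes M$ by
$$\partial_i(f\otimes m)=fx_i\otimes m-f\otimes x_im,$$
and put $\partial=(\partial_1,\dots,\partial_n)$. When $L=N^*$, these operators will describe the transpose of $D_{M,N}$.

**Lemma 3.1.** *If $\partial$ is not injective, then both $L$ and $M$ have nonzero finite-dimensional submodules.*

*Proof.* Let $0\ne z=\sum_l f_l\otimes m_l$, with the $f_l$ linearly independent and the $m_l$ linearly independent. If $\partial z=0$, then
$$\sum_l f_lx_i\otimes m_l=\sum_l f_l\otimes x_im_l\qquad\text{for all }i.$$
Applying linear functionals to either tensor factor shows that the span of the $f_l$ and the span of the $m_l$ are stable under every $x_i$. ∎

### 3.1. Minimal cuts

For a finite-dimensional subspace $X\subset M$, set $X^+=X+\sum_ix_iX$.

**Definition 3.2.** We call $X$ a *minimal cut* if $\dim X^+/X\le\dim Y^+/Y$ for every finite-dimensional subspace $Y$ with $X\subset Y\subset M$.

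Every finite-dimensional subspace $B$ lies in a minimal cut. Indeed, among the finite-dimensional subspaces $X\supset B$, choose one minimizing the nonnegative integer $\dim X^+/X$.

**Definition 3.3.** Let $B\subset M$ be a finite-dimensional subspace and let $W$ be a finite-dimensional $A$-module. A linear map $s:W\to M$ *has defect in $B$* if
$$(sx_i-x_is)(W)\subset B\qquad\text{for all }i.$$
The *hull* of $B$, written $\operatorname{hull}(B)$, is the sum of the images of all such maps, as $W$ and $s$ vary.

Thus $\operatorname{hull}(0)$ is the sum of the finite-dimensional submodules of $M$. Identify $\operatorname{Hom}_k(W,M)$ with $W^*\otimes M$, where $W^*$ is a right module. Then
$$\partial_is=sx_i-x_is. \tag{3.1}$$

The next lemma is the main step of the paper.

**Lemma 3.4.** *Let $X\subset M$ be a minimal cut. Suppose that $z\in L\otimes M$ satisfies $\partial_iz\in L\otimes X^+$ for all $i$. Then there is a finite-dimensional submodule $L_0\subset L$ such that*
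$$z\in L\otimes X+L_0\otimes\operatorname{hull}(X^+).$$

*Proof.* Write
$$z=z_0+z_1,\qquad z_0\in L\otimes X,\qquad z_1=\sum_{l=1}^rf_l\otimes m_l,$$
where the $f_l$ are linearly independent and the $m_l$ are linearly independent modulo $X$. Since $\partial_iz_0\in L\otimes X^+$, we have
$$\sum_lf_lx_i\otimes m_l-\sum_lf_l\otimes x_im_l\in L\otimes X^+\qquad\text{for all }i. \tag{3.2}$$
Let $E$ be the span of the $m_l$, and let $L_0$ be the span of the $f_l$.

Choose $g_l\in L^*$ with $g_l(f_{l'})=\delta_{ll'}$. Applying $g_l\otimes1$ to (3.2) gives $x_im_l\in E+X^+$. Therefore the subspace $Y=X+E$ satisfies $Y^+=X^++Y$, and
$$Y^+/Y\cong X^+/(X^+\cap Y).$$
As $X$ is a minimal cut, this forces $X^+\cap Y=X$. It follows that the $m_l$ are linearly independent modulo $X^+$, and not just modulo $X$.

We can now choose $h_l\in M^*$ vanishing on $X^+$, with $h_l(m_{l'})=\delta_{ll'}$. Applying $1\otimes h_l$ to (3.2) gives
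$$f_lx_i=\sum_{l'}h_l(x_im_{l'})\,f_{l'}.$$
So $L_0$ is a submodule of $L$.

Finally, put $W=L_0^*$ and regard $z_1\in L_0\otimes M$ as a linear map $W\to M$. Its image is $E$. By (3.1) and (3.2), it has defect in $X^+$. Hence $E\subset\operatorname{hull}(X^+)$. ∎

**Definition 3.5.** The pair $(L,M)$ is *confined* if

- (a) $\partial$ is injective on $L\otimes M$, and
- (b) for each finite-dimensional $B\subset M$ there is a finite-dimensional $B'\subset M$ such that $\partial z\in(L\otimes B)^n$ implies $z\in L\otimes B'$.

We say that $M$ *has finite hulls* if $\operatorname{hull}(0)=0$ and $\operatorname{hull}(B)$ is finite-dimensional for every finite-dimensional $B\subset M$.

**Corollary 3.6.** *The pair $(L,M)$ is confined in each of the following cases.*

1. *$L$ has no nonzero finite-dimensional submodule, and $M$ is arbitrary.*
2. *$M$ has finite hulls, and $L$ is arbitrary.*

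*Proof.* Condition (a) follows from Lemma 3.1. For (b), choose a minimal cut $X\supset B$ and apply Lemma 3.4. In the first case $L_0=0$, so we can take $B'=X$. In the second case take $B'=X+\operatorname{hull}(X^+)$. ∎

### 3.2. Solving the commutator equation

**Proposition 3.7.** *Suppose that $M$ has countable dimension and that $(N^*,M)$ is confined. Then $D_{M,N}$ is surjective.*

*Proof.* For a finite-dimensional subspace $Y\subset M$, the formula defining $D_{M,N}$ gives a map
$$D_Y:\operatorname{Hom}_k(Y^+,N)^n\to\operatorname{Hom}_k(Y,N).$$
The full linear dual of $\operatorname{Hom}_k(Y,N)$ is $N^*\otimes Y$, with pairing $\langle f\otimes m,\psi\rangle=f(\psi(m))$. Under this identification, the transpose of $D_Y$ is
$$\partial:N^*\otimes Y\to(N^*\otimes Y^+)^n.$$
This map is injective by (a), so $D_Y$ is surjective.

Fix $\psi\in\operatorname{Hom}_k(M,N)$. The set $S(Y)=D_Y^{-1}(\psi|_Y)$ is a nonempty coset of $\ker D_Y$. Choose finite-dimensional subspaces $Y_1\subset Y_2\subset\cdots$ with union $M$. Restriction makes the sets $S(Y_j)$ into an inverse system. We claim that it satisfies the Mittag-Leffler condition.

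Fix $j$ and put $B=Y_j^+$. For $t\ge j$, let $K_t\subset\operatorname{Hom}_k(B,N)^n$ be the image of $\ker D_{Y_t}$ under restriction. For any linear map, the annihilator of the kernel is the image of the transpose. Consequently, the annihilator of $K_t$ in $(N^*\otimes B)^n$ is
$$K_t^\perp=\partial(N^*\otimes Y_t)\cap(N^*\otimes B)^n.$$
Let $B'$ be as in (b). Once $Y_t\supset B'$, the right side equals $\partial(N^*\otimes B')\cap(N^*\otimes B)^n$, which does not depend on $t$. A subspace is determined by its annihilator, so $K_t$ is constant for large $t$.

The images of $S(Y_t)$ in $S(Y_j)$ form a decreasing sequence, and the $t$-th image is a coset of $K_t$. They are therefore constant for large $t$, which proves the claim.

A Mittag-Leffler sequence of nonempty sets has nonempty inverse limit. An element of this limit is a tuple $\varphi\in\operatorname{Hom}_k(M,N)^n$ with $D_{M,N}\varphi=\psi$. ∎

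We can now decide solvability with either of the two modules fixed.

**Theorem 3.8.** *For a module $N$, the following are equivalent.*

1. *$N$ has no nonzero finite-dimensional quotient.*
2. *$D_{M,N}$ is surjective for every module $M$.*

*Proof.* Assume (1). Then $N^*$ has no nonzero finite-dimensional submodule, since the annihilator of such a submodule would be a proper submodule of $N$ of finite codimension. By Corollary 3.6 and Proposition 3.7, $D_{M,N}$ is surjective whenever $M$ is cyclic.

Now let $M$ and $\psi:M\to N$ be arbitrary. Consider pairs $(M',\varphi)$, where $M'\subset M$ is a submodule and $D_{M',N}\varphi=\psi|_{M'}$, ordered by extension. By Zorn's lemma there is a maximal pair.

Suppose that $m\notin M'$, and put $M''=M'+Am$. Extend $\varphi$ to a tuple $\tilde\varphi$ of linear maps on $M''$. The difference $\psi|_{M''}-D_{M'',N}\tilde\varphi$ vanishes on $M'$, so it descends to the cyclic module $M''/M'$. There it equals $D_{M''/M',N}\chi$ for some $\chi$. Adding the pullback of $\chi$ to $\tilde\varphi$ gives a strictly larger pair, a contradiction. Thus $M'=M$, and (2) holds.

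Conversely, let $\pi:N\to W$ be a nonzero finite-dimensional quotient. The functional $\psi\mapsto\operatorname{tr}(\pi\psi)$ on $\operatorname{Hom}_k(W,N)$ is nonzero. It vanishes on the image of $D_{W,N}$, because commutators have trace zero. So (2) fails. ∎

**Theorem 3.9.** *For a countably generated module $M$, the following are equivalent.*

1. *$M$ has finite hulls.*
2. *$D_{M,N}$ is surjective for every module $N$.*

*Proof.* The module $M$ has countable dimension, so (1) implies (2) by Corollary 3.6 and Proposition 3.7.

Assume (2). Take the free module $N=A\otimes M$ and the linear map $\psi(m)=1\otimes m$, and write $\psi=\sum_i(x_i\varphi_i-\varphi_ix_i)$. For a right module $L$, define operators on $L\otimes M$ by
$$\hat\varphi_i(f\otimes m)=f\cdot\varphi_i(m),\qquad\text{where } f\cdot(a\otimes m')=fa\otimes m'.$$
The equation for $\psi$ says that
$$z=\sum_i\hat\varphi_i(\partial_iz)\qquad\text{for all }z\in L\otimes M. \tag{3.3}$$

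Given a finite-dimensional $B\subset M$, choose a finite-dimensional $B'\subset M$ with $\varphi_i(B)\subset A\otimes B'$ for all $i$. If $B=0$, take $B'=0$. Let $s:W\to M$ have defect in $B$. Apply (3.3) with $L=W^*$ and $z=s$. By (3.1), we get $s(W)\subset B'$. Hence $\operatorname{hull}(B)\subset B'$, and (1) holds. ∎

**Remark 3.10.** Taking $A$ to be a free algebra gives a statement of pure linear algebra. Suppose that operators $x_1,\dots,x_n$ on a vector space $V$ have no proper common invariant subspace of finite codimension. Then every operator on $V$ has the form $\sum_i[x_i,T_i]$.

## 4. Homological dimensions over Calabi–Yau algebras

In this section $A$ is a finitely generated twisted Calabi–Yau algebra of dimension $d\ge1$. By Proposition 2.2, every module has injective and projective dimension at most $d$.

**Theorem 4.1.** *A module $N$ has injective dimension $d$ if and only if it has a nonzero finite-dimensional quotient.*

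*Proof.* By Proposition 2.2, the injective dimension of $N$ is less than $d$ exactly when $D_{M,UN}$ is surjective for every $M$. By Theorem 3.8, this happens exactly when $UN$ has no nonzero finite-dimensional quotient. That condition is equivalent to the same condition on $N$, since $U\otimes_A-$ and its inverse are exact and preserve finite-dimensionality. ∎

**Corollary 4.2.** *If $A$ has a nonzero finite-dimensional module, its left and right global dimensions equal $d$. Otherwise both are at most $d-1$. In particular, if $d=2$, then $A$ is hereditary if and only if it has no nonzero finite-dimensional module.*

*Proof.* The left global dimension is the supremum of the injective dimensions of left modules, so Theorem 4.1 applies. The same argument works for $A^{op}$. Linear duality exchanges finite-dimensional left and right modules. ∎

**Theorem 4.3.** *A countably generated module $M$ has projective dimension less than $d$ if and only if it has finite hulls.*

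*Proof.* Every module is isomorphic to $UN$ for some $N$. By Proposition 2.2, $\operatorname{Ext}^d_A(M,-)$ therefore vanishes exactly when $D_{M,N}$ is surjective for every $N$. Now apply Theorem 3.9. ∎

Comparing this with Proposition 2.3 identifies the gap between flat and projective dimension in the top degree. The condition $\operatorname{hull}(0)=0$ controls the flat dimension. Finiteness of the other hulls is the additional condition for the projective dimension.

**Example 4.4.** Let $A=k[x,y]$ and $M=k[x,x^{-1}]$, with $y$ acting by zero. This module has no nonzero finite-dimensional submodule, so its flat dimension is less than $2$. For $W_r=x^{-r}k[x]/k[x]$, the linear map $W_r\to M$ sending the class of $x^{-j}$ to $x^{-j}$, for $1\le j\le r$, has defect in $k\cdot1$. Thus $\operatorname{hull}(k\cdot1)$ is infinite-dimensional, and $M$ has projective dimension $2$.

## 5. Preprojective algebras and Poincaré duality groups

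### 5.1. Deformed preprojective algebras

Let $Q$ be a finite quiver with vertex set $I$. Let $\overline Q$ be its double, obtained by adjoining a reverse arrow $a^*$ for each arrow $a$. For $\lambda\in\mathbb C^I$,
$$\Pi^\lambda(Q)=\mathbb C\overline Q\Big/\Big(\sum_{a\in Q}(aa^*-a^*a)-\sum_{i\in I}\lambda_ie_i\Big).$$
We use three known results.

- If $Q$ is connected and non-Dynkin, then $\Pi^\lambda(Q)$ is Calabi–Yau of dimension two [CBK22].
- A finite-dimensional representation of $Q$ extends to a $\Pi^\lambda(Q)$-module if and only if the dimension vector $\alpha$ of each of its indecomposable summands satisfies $\lambda\cdot\alpha=0$ [CB01, Theorem 3.3].
- The dimension vectors of the indecomposable representations of $Q$ are exactly the positive roots [Kac].

**Theorem 5.1.** *For $Q$ connected and non-Dynkin,*
$$\operatorname{gl.dim}\Pi^\lambda(Q)=\begin{cases}2&\text{if }\lambda\cdot\alpha=0\text{ for some positive root }\alpha,\\ 1&\text{otherwise.}\end{cases}$$
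*For every $\lambda$, a $\Pi^\lambda(Q)$-module has injective dimension at most one if and only if it has no nonzero finite-dimensional quotient.*

*Proof.* By the last two results above, $\Pi^\lambda(Q)$ has a nonzero finite-dimensional module exactly when $\lambda$ is orthogonal to a positive root. Theorem 4.1 and Corollary 4.2 then give everything except the exclusion of global dimension zero in the second case.

The quiver $Q$ contains an extended Dynkin subquiver. Killing the remaining vertices and arrows maps $\Pi^\lambda(Q)$ onto a deformed preprojective algebra of that subquiver, which is nonzero by [CBH98]. So $\Pi^\lambda(Q)\ne0$.

A division algebra of countable dimension over $\mathbb C$ equals $\mathbb C$. Hence a semisimple complex algebra of countable dimension is finite-dimensional. If $\Pi^\lambda(Q)$ were semisimple, it would be a nonzero finite-dimensional module over itself, which is impossible in the second case. ∎

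**Example 5.2.** Take one vertex, $g\ge1$ loops and $\lambda=1$. The theorem shows that
$$R_g=\mathbb C\langle x_1,y_1,\dots,x_g,y_g\rangle\Big/\Big(\sum_{i=1}^g[x_i,y_i]-1\Big)$$
is hereditary. The case $g=1$ is Rinehart's theorem.

For $g\ge2$, the algebra $R_g$ is not noetherian. Indeed, the words avoiding $y_1x_1$ form a basis. So $R_g$ is free as a left module over the free algebra $\mathbb C\langle x_1,\dots,x_g\rangle$, and a strictly increasing chain of right ideals of the latter extends to one in $R_g$.

### 5.2. Multiplicative preprojective algebras

For $q\in(k^\times)^I$, let $\Lambda^q(Q)$ be the multiplicative preprojective algebra of [CBS06]. It is a quotient of the algebra obtained from $k\overline Q$ by inverting finitely many elements, so it is finitely generated.

Kaplan and Schedler [KS23] proved that $\Lambda^q(Q)$ is Calabi–Yau of dimension two when $Q$ is connected and contains an unoriented cycle. By [CBS06], the dimension vector $\alpha$ of a finite-dimensional module satisfies $\prod_iq_i^{\alpha_i}=1$. Corollary 4.2 gives the following.

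**Corollary 5.3.** *Let $Q$ be connected and contain an unoriented cycle. Then $\Lambda^q(Q)$ is hereditary if and only if it has no nonzero finite-dimensional module. This holds whenever $\prod_iq_i^{\alpha_i}\ne1$ for all nonzero $\alpha\in\mathbb N^I$.*

### 5.3. Twisted group algebras

A group $G$ is a *Poincaré duality group of dimension $d$ over $k$* if the following hold.

- The trivial module has a finite resolution by finitely generated projective $kG$-modules.
- $H^i(G,kG)$ vanishes for $i\ne d$ and is one-dimensional for $i=d$.

Such a group is finitely generated. For a cocycle $\sigma\in Z^2(G,k^\times)$, let $k^\sigma G$ be the algebra with basis $u_g$ and multiplication $u_gu_h=\sigma(g,h)u_{gh}$.

**Theorem 5.4.** *Let $G$ be a Poincaré duality group of dimension $d\ge1$ over $k$. Then $k^\sigma G$ has global dimension $d$ if and only if $G$ has a nonzero finite-dimensional projective representation with cocycle $\sigma$. If the class of $\sigma$ has infinite order in $H^2(G,k^\times)$, then the global dimension is at most $d-1$.*

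*Proof.* Put $A=k^\sigma G$. The assignment $g\mapsto u_g\otimes u_g^{-1}$ defines an algebra homomorphism $kG\to A^e$. It makes $A^e$ free over $kG$ on both sides, and $A^e\otimes_{kG}k\cong A$. Inducing a resolution of $k$ gives a finite resolution of $A$ by finitely generated projective bimodules. Moreover,
$$\operatorname{Ext}^i_{A^e}(A,A^e)\cong H^i(G,A^e)\cong H^i(G,kG)\otimes_{kG}A^e.$$
This vanishes for $i\ne d$. For $i=d$ it is the bimodule $A$ twisted by an automorphism $u_g\mapsto\chi(g)u_g$, where $\chi$ is a character of $G$. Thus $A$ is twisted Calabi–Yau of dimension $d$, and Corollary 4.2 applies.

If $A$ has a module of dimension $r\ge1$, taking determinants shows that $\sigma^r$ is a coboundary. This proves the last assertion. ∎

**Example 5.5.** For $g\ge1$ and $q\in\mathbb C^\times$, consider
$$\mathbb C\langle a_1^{\pm1},b_1^{\pm1},\dots,a_g^{\pm1},b_g^{\pm1}\rangle\Big/\Big(\prod_{i=1}^g a_ib_ia_i^{-1}b_i^{-1}-q\Big).$$
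This is a twisted group algebra of the fundamental group of the closed orientable surface of genus $g$. A module of dimension $r$ forces $q^r=1$. Conversely, if $q$ has order $r$, clock and shift matrices give such a module. So the algebra is hereditary exactly when $q$ is not a root of unity. For $g=1$ this is the familiar statement about the quantum torus.

**Example 5.6** (Strebel's theorem over a field). Let $G$ be as in Theorem 5.4, and let $\Gamma\subset G$ have infinite index. Take the $x_i$ to be a finite generating set of $G$ closed under inversion, and put $M=k[G/\Gamma]$.

Let $\Sigma\subset G/\Gamma$ be finite, and let $s:W\to M$ have defect in $k\Sigma$. Let $\Sigma'$ be the finite set of cosets occurring in elements of $s(W)$. If $c\in\Sigma'$ and $x_ic\notin\Sigma$, then $x_ic\in\Sigma'$. Hence $\Sigma'\setminus\Sigma$ is a union of finite components of the Schreier graph with $\Sigma$ removed.

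The Schreier graph is connected, infinite and locally finite. So there are only finitely many such components, and there are none if $\Sigma$ is empty. Thus $M$ has finite hulls. By Theorem 4.3 and Shapiro's lemma, $\Gamma$ has cohomological dimension at most $d-1$ over $k$, as in [Str77].

### 5.4. The hypotheses and the bound

**Remark 5.7.** The bound $d-1$ in Corollary 4.2 is attained for every $d\ge2$, by the polynomial ring in $d-2$ variables over the first complex Weyl algebra. It need not be attained: the $m$-th complex Weyl algebra is Calabi–Yau of dimension $2m$ and has global dimension $m$ [Roo72]. For $d\ge3$ we do not determine how far the global dimension drops.

**Remark 5.8.** Homological smoothness alone does not suffice. The Leavitt algebra $L$ with $L\cong L^2$ as $L$-modules is finitely presented and homologically smooth, of Hochschild dimension one. It has no nonzero finite-dimensional module. It is not semisimple, so its global dimension is still one.

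Finally, finite generation enters Lemma 3.4 when we conclude that a subspace stable under the $x_i$ is a submodule. We do not know whether Corollary 4.2 holds for twisted Calabi–Yau algebras that are not finitely generated.
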